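# Nonlinear diffusion with memory: large-time behaviour and sharp convergence to the Barenblatt solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behaviour of finite-mass solutions of $\partial_t^\alpha u=\Delta u^m$ in $\mathbb R^N$, for every $0<\alpha<1$, every dimension and every positive $m\ne1$. Above the critical exponent $m_c=(N-2)_+/N$, the problem is well posed for signed measures and solutions converge to a Barenblatt solution. At $m_c$ the limit is governed by a time-fractional conservation law in $\log|x|$. Below $m_c$ it is given globally by the Newtonian potential of the datum. For $m>1$ we obtain the optimal $L^1$ convergence rate and locate the free boundary up to a bounded error.

## 1. Introduction

We study
$$\partial_t^\alpha u=\Delta u^m\quad\text{in }\mathbb R^N\times(0,\infty),\qquad u(0)=\mu,\tag{1.1}$$
where $\partial_t^\alpha$ is the Caputo derivative, $0<\alpha<1$, and $u^m=|u|^{m-1}u$.

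### Previous results

For $m=1$, Cortázar, Quirós and Wolanski [CQW], extending [KSVZ], showed that solutions approach the fundamental solution at the diffusive scale. On compact sets, for $N\ge3$, the profile is instead the Newtonian potential of the datum. Their proofs use the representation formula. They point out that the lack of smoothing obstructs the classical method of scaling and compactness.

For $m\neq1$, the best results I know are the following.

- Kametaka and Kawakami [KK] proved well-posedness for $L^1$ data and, for fast diffusion, non-extinction and mass conservation when $m\ge m_c$.
- Gómez-Castro, Płociniczak and Vázquez [GPV], extending [COPS], constructed finite-mass self-similar solutions for $m>m_c$. They proved uniqueness of the profile for $m\ge1$.
- Bonforte, Gualdani and Ibarrondo [BGI] proved $L^p$–$L^\infty$ estimates and sharp decay in bounded domains. Kametaka [K] identified the asymptotic profile in bounded domains.

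To my knowledge, no asymptotic profile was known for general solutions in $\mathbb R^N$ for any $m\neq1$. For $\alpha=1$, the corresponding theory rests on the convergence theorem of Friedman and Kamin [FK] and the uniqueness theorem of Pierre [P].

### Notation

Throughout, $m>0$ and $m\ne1$. Put
$$k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \ell(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad Dv=\partial_t(k*v),$$
where $*$ is convolution in time, so that $k*\ell=1$. Set
$$q_*=\frac N{(N-2)_+},\qquad m_c=\frac1{q_*},\qquad \beta=\frac\alpha m,\qquad b=\frac{\alpha}{2+N(m-1)}\quad(m>m_c).$$
We write $G$ for the fundamental solution of $-\Delta$, $G\mu$ for the potential of $\mu$, and $\|\mu\|$ for total variation. A bar denotes the spherical mean, $\omega=|S^{N-1}|$, $\langle x\rangle=1+|x|$, and $M=\mu(\mathbb R^N)$.

A **solution** is a bounded continuous map $u:(0,\infty)\to L^1(\mathbb R^N)$ such that:

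- $u=\ell*Du$, with $Du\in L^1(\mathbb R^N\times(0,T))$ for all $T$;
- $u(t)\in L^m$ for a.e. $t$, if $m>1$;
- for a.e. $t$,
$$Du-\Delta u^m=k(t)\mu\quad\text{in }\mathcal D'(\mathbb R^N).\tag{1.2}$$

A datum is **admissible** if it is in $L^1$, or if $m>m_c$ and it is a finite signed measure.

### New results

**Theorem 1 (measure data).** Every admissible datum has a unique solution. Solutions $u,v$ with data $\mu,\nu$ satisfy
$$\|(u(t)-v(t))_+\|_1\le\|(\mu-\nu)_+\|.$$
Let $m>m_c$. Then mass is conserved. If $\mu_j\to\mu$ in $\mathcal D'$ and the measures $|\mu_j|$ are bounded and tight, then $u_j(t)\to u(t)$ in $L^p$, locally uniformly in $t>0$. Here $1\le p<mq_*$, and $p=\infty$ is allowed if $N=1$.

For $m>m_c$, let $U$ be the solution with datum $M\delta$, the *Barenblatt solution*.

**Theorem 2 (the three regimes).** Let $\mu$ be admissible and let $t\to\infty$.

**(a)** If $m>m_c$, then for $p$ as in Theorem 1,
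$$t^{Nb(1-1/p)}\|u(t)-U(t)\|_p\to0 .$$

**(b)** Let $N\ge3$, $m=m_c$, $\mu\ge0$ and $M>0$. Put $A=\omega((N-2)\omega)^{-1/m}$. The problem
$$D\rho+\partial_\xi v=0\quad(\xi>0),\qquad \rho=Av^{1/m},\qquad v(0,t)=Mk(t)\tag{1.3}$$
has a unique solution $\rho\ge0$ satisfying (2.1) below in $L^1(0,\infty)$. It has mass $M$, and $v=Mk(t)\Theta(\xi t^{-\beta})$ for some function $\Theta$. Moreover $\|u(t)-U(t)\|_1\to0$, where now
$$U(x,t)=\big[Mk(t)G(x)\,\Theta(t^{-\beta}\log|x|)\big]^{1/m}\mathbf 1_{|x|>1}.$$

**(c)** If $m<m_c$, then $\|u(t)\|_1\to0$. In this case we set $U=0$.

Thus at the critical exponent the mass travels to distances $\exp(\xi t^{\alpha N/(N-2)})$, with $\xi$ distributed according to $\rho(\cdot,1)$.

For $N\ge3$ and $m>m_c$, define $\Theta$ by $U^m=Mk(t)G(x)\Theta(|x|t^{-b})$. For $m<m_c$, put $\Theta\equiv1$. Let $\zeta(x,t)$ equal $|x|t^{-b}$, $t^{-\beta}\log_+|x|$ or $0$ in cases (a), (b), (c) respectively.

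**Theorem 3 (all scales at once).** If $N\ge3$, then $u^m(t)/k(t)\to G\mu$ in $L^q_{\rm loc}$ for every admissible $\mu$ and every $1\le q<q_*$. If moreover $\mu\in L^1$, $0\le\mu\le C\langle x\rangle^{-N}$ and $M>0$, then
$$\left\|\frac{u^m(\cdot,t)}{k(t)\,G\mu}-\Theta(\zeta(\cdot,t))\right\|_{L^\infty(\mathbb R^N)}\longrightarrow0.\tag{1.4}$$
For $N=2$ and such data, $u^m\sim\frac M{2\pi}k(t)\log(t^b/\langle x\rangle)$ uniformly in any region $\langle x\rangle=o(t^b)$.

For $N=1$, Theorem 2(a) already gives uniform convergence.

For $m>1$, the support of $U(t)$ is a ball of radius $r_M(t)=c\,(M^{m-1}t^\alpha)^{b/\alpha}$.

**Theorem 4 (optimal rate and free boundary).** Let $m>1$. There is $C=C(N,m,\alpha)$ such that, for every measure $\mu\ge0$ of mass $M>0$ supported in $\overline{B_R}$ and every $t>0$,
$$\|u(t)-U(t)\|_1\le CM\frac{R}{r_M(t)},\tag{1.5}$$
and, up to null sets,
$$B_{r_M(t)-CR}\subset\{u(t)>0\}\subset B_{r_M(t)+CR}.\tag{1.6}$$
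The rate $t^{-b}$ in (1.5) is exact whenever $\int x\,d\mu\ne0$.

Translates of $U$ show that the error in (1.6) is also of optimal order. By contraction, every finite $\mu\ge0$ satisfies (1.5) for all $R$, with the extra term $2\mu(\{|x|>R\})$. We do not address rates for $m<1$, nor uniqueness outside the class defined above.

The starting point is that homogeneity forces $Du(t)\in L^1$, even for measure data. The singular part of $\mu$ is therefore carried entirely by $\Delta u^m$, and it cancels between two solutions. This gives uniqueness and compactness without an $L^\infty$ smoothing effect. Theorem 4 needs two further ingredients: a barrier for $\ell*u^m$, and an iteration that transfers the resulting estimate to $u$ without loss.

## 2. Tools

**Marchaud's formula.** Suppose a Banach-space-valued function satisfies, on $(0,T)$,
$$\|v(t)\|\le K,\qquad \|v(t)-v(s)\|\le K|\log(t/s)|.\tag{2.1}$$
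Then $v=\ell*Dv$, the function $Dv$ is continuous, and
$$Dv(t)=k(t)\Big[v(t)+\alpha\int_0^1\frac{v(t)-v(\sigma t)}{(1-\sigma)^{1+\alpha}}\,d\sigma\Big],\qquad \|Dv(t)\|\le CKk(t).\tag{2.2}$$
For $C^1$ functions this is integration by parts. In general, mollify $v(\max(t,\delta))$ in $\log t$ and use dominated convergence. By (2.2), if $v_j\to v$ pointwise with a common $K$, then $Dv_j\to Dv$ pointwise.

**Yosida approximation.** Let $h_n$ be the probability density on $(0,\infty)$ with Laplace transform $n/(n+\lambda^\alpha)$. These densities form an approximate identity. Put $D_nv=n(v-h_n*v)$ and $k_n(t)=n\int_t^\infty h_n>0$. The following standard identities are checked by Laplace transform:
$$D_nv=\partial_t(k_n*v),\qquad D_n(\ell*g)=\ell*D_ng=h_n*g,\qquad D_n^{-1}g=\tfrac1n g+\ell*g.$$
Also $k_n=h_n*k\to k$, pointwise and in $L^1_{\rm loc}$. If $v(t)=\max_{(0,t]}v$, then
$$D_nv(t)\ge k_n(t)v(t).\tag{2.3}$$

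**Kato inequalities** (compare [KSVZ, WWZ]). Let $f=\ell*Df$ with $Df$ integrable, and let $\psi(x)\ge0$ be bounded. Letting $n\to\infty$ in $D_n|f|\le\operatorname{sgn}f\,D_nf$ gives
$$D\!\int\psi|f|\le\int\psi\operatorname{sgn}f\,Df\ \ \text{in }\mathcal D',\qquad \int\psi|f|\le\ell*\!\int\psi\operatorname{sgn}f\,Df.\tag{2.4}$$
The same holds with $f_+$ and $\mathbf 1_{f>0}$.

Next, suppose $\Delta g=g_1-e$, with $g,g_1\in L^1_{\rm loc}$ and $e$ a measure. Then
$$\Delta g_+\ge\mathbf 1_{g>0}\,g_1-e_+.\tag{2.5}$$
To see this, mollify, compose with a smooth convex $j$ that vanishes on $(-\infty,0]$ and has $0\le j'\le1$, and pass to the limit.

Consequently, if $f$ and $g$ have the same sign and $Df-\Delta g=e$, then
$$\int\psi\operatorname{sgn}f\,Df\le\int|g|\Delta\psi+\int\psi\,d|e|\qquad(0\le\psi\in C_c^\infty).\tag{2.6}$$

We fix a smooth nonincreasing function $\chi_0$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

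## 3. Proof of Theorem 1

**Uniqueness.** Put $f=u-v$ and $g=u^m-v^m$. For a.e. $t$, (2.5) gives
$$\Delta g_+\ge\sigma:=\mathbf 1_{f>0}Df-k(\mu-\nu)_+ .$$
The averages of $|g|$ over $B_r$ tend to $0$ as $r\to\infty$; when $m<1$ this follows from Jensen's inequality. Since $\omega r^{N-1}\partial_r\overline{g_+}\ge\sigma(B_r)$, the inequality $\sigma(\mathbb R^N)>0$ would make $\overline{g_+}$ eventually strictly increasing, which is impossible. Hence $\sigma(\mathbb R^N)\le0$, and (2.4) gives the contraction estimate.

**Regular data.** Call $\mu$ *regular* if $\mu^m\in C_c^\infty$. By [BBC], the resolvent $J_n:f\mapsto v$ of $v-\frac1n\Delta v^m=f$ is an order-preserving contraction of $L^1$. It commutes with isometries and does not increase the $L^1$ or $L^\infty$ norm.

Since $\int_0^Th_n<1$, Banach's fixed point theorem in $C([0,T];L^1)$ solves
$$u_n=J_n[\mu+h_n*(u_n-\mu)],\qquad\text{that is,}\qquad D_n(u_n-\mu)=\Delta u_n^m .$$
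The $L^1$ norm, the $L^\infty$ norm and the spatial $L^1$ modulus of continuity of $u_n(t)$ are bounded by those of $\mu$. With $w_n=D_n^{-1}u_n^m$,
$$D_nw_n=u_n^m,\qquad\Delta w_n=u_n-\mu.\tag{3.1}$$
For fixed $n$, $\Delta u_n^m$ is bounded, so $u_n^m$ is Lipschitz in $x$ uniformly in $t$. Therefore $u_n,w_n\in C([0,T];C_0(\mathbb R^N))$.

Extend $u_n$ by $\mu=J_n(\mu-\frac1n\Delta\mu^m)$ for $t<0$. Then $d(t)=\|u_n(t)-u_n(t-\tau)\|_1$ satisfies $D_nd\le\|\Delta\mu^m\|_1\mathbf 1_{[0,\tau)}$. Hence
$$d(t)\le\|\Delta\mu^m\|_1\int_{t-\tau}^t\ell\qquad(t\ge\tau).$$
A subsequence of $u_n$ thus converges boundedly in $C([0,T];L^1_{\rm loc})$ for every $T$. The limit satisfies (2.1) on bounded intervals, and
$$u-\mu=\Delta w,\qquad w:=\ell*u^m.\tag{3.2}$$
Applying $D$ shows that $u$ is a solution, and that (1.2) holds for every $t$. By uniqueness, the whole sequence converges.

**Homogeneity.** We use the argument of Bénilan and Crandall [BC]. The solution with datum $\lambda\mu$ is $\lambda u(x,\lambda^{(m-1)/\alpha}t)$. By contraction,
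$$\|u(\lambda^{(m-1)/\alpha}t)-u(t)\|_1\le2|\lambda-1|\,\|\mu\|.$$
Subdividing time intervals gives (2.1) on $(0,\infty)$ with $K=C\|\mu\|$. Therefore
$$\|Du(t)\|_1+\|\Delta u^m(t)\|\le C\|\mu\|k(t).\tag{3.3}$$
For $\mu\ge0$, comparison gives, as in [BGI],
$$t^{\alpha/(m-1)}u\ \text{ is nondecreasing in $t$ if }m>1,\text{ and nonincreasing if }m<1.\tag{3.4}$$
For $m\le m_c$, existence for $L^1$ data now follows from density and (2.2).

**Compactness for $m>m_c$.** The function
$$u_\lambda(x,t)=\lambda^{Nb}u(\lambda^bx,\lambda t)\tag{3.5}$$
is the solution whose datum $\mu_\lambda$ is the image of $\mu$ under $x\mapsto\lambda^{-b}x$.

Let $E=\chi_0(|x|)G$. Then $-\Delta E=\delta-\varphi$ with $\varphi\in C_c^\infty$, and $E\in L^q$ for $q<q_*$. Writing $\star$ for spatial convolution,
$$z=\varphi\star z-E\star\Delta z.\tag{3.6}$$
Apply this to $z=u^m(1)$, for data with $\|\mu\|\le K$. Take $1<q<q_*$ with $mq>1$.

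- If $m<1$, then $|z|\le1+|u|$.
- If $m>1$, then $\|z\|_q\le C(\|z\|_1+1)$ by (3.3), and $\|z\|_1\le\|z\|_{1/m}^\theta\|z\|_q^{1-\theta}$ for some $\theta\in(0,1)$. So $\|z\|_1\le C$, and by scaling $\|u^m(t)\|_1\le Ct^{2b-\alpha}$.

In both cases $\varphi\star z$ is bounded in $W^{1,\infty}$. The term $E\star\Delta z$ is bounded in $L^q$ and equicontinuous there under translations. Thus, for each $t$, the functions $u^m(t)$ are precompact in $L^q_{\rm loc}$, and the functions $u(t)$ are precompact in $L^1_{\rm loc}$ and bounded in $L^{mq}(\mathbb R^N)$. If $N=1$, then $u^m(t)$ is bounded in $W^{1,\infty}$.

Next use (2.4) and (2.6) with $\psi=\chi_0(|x|/r')-\chi_0(|x|/r)$, and let $r'\to\infty$. For $t\le T$ this gives
$$\int_{|x|>2r}|u(t)|\le|\mu|(\{|x|>r\})+C_Tr^{-2+N(1-m)_+}.$$
The exponent is negative because $m>m_c$. Testing (3.2) with $\chi_0(|x|/r)$ similarly gives conservation of mass.

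Now let $\mu_j\to\mu$ as in the theorem. By Ascoli's theorem, a subsequence of $u_j$ converges in $L^1$, locally uniformly in $t>0$. By (2.2) and the estimates above, the limit is a solution with datum $\mu$ and satisfies the same estimates. Taking $\mu_j$ regular proves existence. Taking $\mu_j$ general and using uniqueness proves stability in $L^1$. The other norms follow by interpolation, or by equicontinuity when $N=1$. ∎

### Three further facts

**Reflection** (Aleksandrov's method, as in [CVW]). If $\mu\ge0$ is supported in $\overline{B_R}$, then for a.e. $x,y$,
$$u(x,t)\ge u(y,t)\quad\text{whenever }|y|>|x|+2R.\tag{3.7}$$
Indeed, the half-space of points closer to $y$ than to $x$ misses $\overline{B_R}$. On it, $\mu$ lies below its reflection. This property is preserved by averaging, and by $J_n$ through the maximum principle. So it holds for $u_n$, and (3.7) passes to the limit.

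**The Barenblatt solution.** By uniqueness and (3.7), $U$ is invariant under (3.5), radial, and nonincreasing in $|x|$ when $M>0$.

Conversely, let $V\geq0$ be a radially nonincreasing distributional solution of (1.2) with datum $M\delta$ and mass $M$, invariant under (3.5). Then $t^{Nb}V$ is nondecreasing in $t$. Since the mass is constant, $V$ satisfies (2.1), and so $V=U$.

Such solutions are constructed in [GPV] and shown there to be compactly supported when $m>1$. Compact support is the only property of $U$ that we take from that paper.

**Potentials, $N\ge3$.** The averages of $|u^m|$ over large balls vanish, so Liouville's theorem gives
$$u^m=G(k\mu-Du),\qquad w=G\mu-Gu.\tag{3.8}$$
With $H(s)=\min(1,s^{N-2})$, Newton's theorem yields
$$\frac{\overline{u^m}(r,t)}{G(r)}=\int H(r/|y|)\,(k\mu-Du)(dy).\tag{3.9}$$
For $m>m_c$, apply this to $U$ and use $\int DU=kM$. It shows that $\Theta$ is continuous, $\Theta(0)=1$ and $\Theta(\infty)=0$.

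If $\mu\ge0$, then $w\le G\mu$. By (3.4), $t^\alpha u^m(t)$ is at most $Cw(2t)$ when $m>1$, and at most $Cw(t)$ when $m<1$. Hence (compare [BGI])
$$u^m\le Ck(t)\,G\mu.\tag{3.10}$$

## 4. Proof of Theorem 2

**(a)** We have $\mu_\lambda\to M\delta$ as $\lambda\to\infty$. Theorem 1 gives $u_\lambda(1)\to U(1)$ in $L^p$, which is the assertion.

**(c)** For regular $\mu\ge0$, the function $(G\mu)^{1/m}$ is integrable, so (3.10) applies. Density and comparison give the general case.

**(b)** The logarithmic variable below is suggested by the classical analysis in [GaPeV].

*Uniqueness.* For two solutions of (1.3),
$$\int_0^L\operatorname{sgn}(\rho_1-\rho_2)\,D(\rho_1-\rho_2)\,d\xi=-|v_1-v_2|(L)\le0 .$$
So $\rho_1=\rho_2$ by (2.4). Scaling then forces the stated self-similar form.

*Mass.* Since $D\rho(t)\in L^1$, the function $v(\cdot,t)$ is continuous, is bounded by $Ck(t)$, and has a limit at infinity. This limit is $0$ because $\rho(t)\in L^1$. Thus $\Theta$ is continuous, $\Theta(0)=1$ and $\Theta(\infty)=0$. Also
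$$\int_0^\xi\rho(\eta,t)\,d\eta=M-\ell*v(\xi,t),\tag{4.1}$$
so $\rho$ has mass $M$.

*Existence and convergence.* By contraction, we may assume that $\mu\ge0$ is regular and supported in $B_R$. Put $V(s,t)=\overline{u^m}(e^s,t)/G(e^s)$. By (3.3) and (3.9),
$$|V|+|V_s|+\int_{\mathbb R}|V_s|\,ds\le Ck(t).\tag{4.2}$$
Together with (3.7), this gives $|u^m-\overline{u^m}|\le CkG/|x|$ for $|x|\ge4R$. Since $1/m>1$, it follows that $|u-(\overline{u^m})^{1/m}|\le Ct^{-\beta}|x|^{-N-1}$ there. Using (3.10) in $B_{4R}$, we obtain
$$\|u(t)-(\overline{u^m})^{1/m}(t)\|_1\le Ct^{-\beta}.\tag{4.3}$$

With $r=\exp(\lambda^\beta\xi)$, define
$$\rho_\lambda(\xi,t)=\lambda^\beta\omega r^N\bar u(r,\lambda t),\qquad v_\lambda(\xi,t)=\lambda^\alpha V(\lambda^\beta\xi,\lambda t).$$
The $\rho_\lambda$ have mass at most $M$ and satisfy (2.1) uniformly in $L^1(\mathbb R)$. As $\lambda\to\infty$, their mass on $\{\xi<0\}$ tends to $0$ by (3.10), and $\|\rho_\lambda-Av_\lambda^{1/m}\|_1\to0$ by (4.3).

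By (4.2) and the theorems of Helly and Ascoli, a subsequence satisfies $\rho_\lambda(t)\to\rho(t)$ in $L^1(-\infty,L)$ for all $t$ and $L$. By (2.2), $D\rho_\lambda\to D\rho$ in the same sense. For $\xi>0$ and large $\lambda$, (3.9) becomes
$$v_\lambda(\xi,t)=Mk(t)-\int H\big(e^{\lambda^\beta(\xi-\eta)}\big)D\rho_\lambda(\eta,t)\,d\eta\ \longrightarrow\ Mk(t)-\int_0^\xi D\rho .$$
So $\rho$ solves (1.3), and the whole family converges. Since $\rho$ has mass $M$, the convergence holds in $L^1(\mathbb R)$. At $t=1$, together with (4.3), this says that $\|u(\lambda)-U(\lambda)\|_1\to0$. ∎

## 5. Proof of Theorem 3

Let $N\ge3$. By Theorem 2 and comparison, $u(t)\to0$ in $L^1_{\rm loc}$. By (2.2), $Du/k$ is bounded in $L^1$ and tends to $0$ in $L^1_{\rm loc}$. Its potential therefore tends to $0$ in $L^q_{\rm loc}$, and (3.8) gives the first assertion.

We use the following Tauberian observation.

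**(T)** *Let $a_j\ge0$, with $s^\kappa a_j(s)$ monotone for a fixed $\kappa$. Let $a$ be continuous and integrable on $(0,2)$. If $\ell*a_j\to\ell*a$ boundedly a.e. on $(0,2)$, then $a_j(1)\to a(1)$.*

Indeed, convolution with $k$ gives $\int_0^sa_j\to\int_0^sa$. By monotonicity, $a_j(1)$ lies between the averages of $a_j$ over $(1-\delta,1)$ and $(1,1+\delta)$, up to factors $1+O(\delta)$.

Now let $0\le\mu\le C\langle x\rangle^{-N}$. The function $\Phi=G\mu$ is continuous and positive, and $\Phi/G\to M$ at infinity [CQW, §5.1].

Take any $t_j\to\infty$ and any points $x_j$ outside the exceptional null sets of (3.4) and (3.8). Passing to a subsequence, assume that $\zeta(x_j,t_j)\to\xi\in[0,\infty]$, and that $x_j$ is either bounded or tends to infinity. Put
$$a_j(s)=\frac{t_j^\alpha u^m(x_j,t_js)}{\Phi(x_j)},\qquad a(s)=k(s)\Theta(\xi s^{-\gamma}),$$
where $\gamma=b$ if $m>m_c$, and $\gamma=\beta$ otherwise. By (3.8),
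$$\ell*a_j(s)=1-\frac{Gu(x_j,t_js)}{\Phi(x_j)}\in[0,1].$$
By (T) and (3.4), it suffices to show that this tends to $\ell*a(s)$.

If $x_j$ is bounded, then $\xi=0$ and $\ell*a=1$. The claim follows because $\|u(t)\|_1\le M$ and $\|u(t)\|_\infty\to0$.

Suppose $|x_j|\to\infty$. Then
$$\frac{GU(x_j,t_js)}{MG(x_j)}\to1-\ell*a(s).$$
For $m>m_c$ this follows from (3.8). For $m=m_c$ it follows from Newton's theorem and (4.1). For $m<m_c$ it is trivial.

It remains to replace $U$ by $u$. Split both potentials at $|y-x_j|=\delta|x_j|$ and divide by $G(x_j)$.

- The exterior parts differ by at most $\delta^{2-N}\|u-U\|_1$, which tends to $0$.
- The interior part for $U$ is $O(\delta^2)$, because $U\le C|y|^{-N}$.
- By (3.10), the interior part for $u$ is also $O(\delta^2)$, unless $m>m_c$ and $\xi=\infty$.

In the exceptional case, $a=0$. Discarding the nonnegative interior part for $u$ gives $\liminf Gu/\Phi\ge1$, while $Gu\le\Phi$ always holds. This proves (1.4).

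Let $N=2$. Apply (3.6) to $\ell*u_\lambda^m$ at time $1$. This function is bounded in $L^1+L^\infty$, and $u_\lambda(1)$ is bounded in $L^2$. Undoing the scaling,
$$w(x,t)=\frac1{2\pi}\int\log_+\frac{t^b}{|x-y|}\,\mu(y)\,dy+O(1).$$
The integral equals $(M+o(1))\log(t^b/\langle x\rangle)$ as $t^b/\langle x\rangle\to\infty$. For the lower bound, restrict $y$ to a large ball. For the upper bound, use $\int\log_+(\langle x\rangle/|x-y|)\,\mu\,dy\le C$. Now apply (T) with $a=k$, replacing $\Phi(x_j)$ by $\frac M{2\pi}\log(t_j^b/\langle x_j\rangle)$. ∎

## 6. Proof of Theorem 4: the free boundary

Let $m>1$. By homogeneity, we may fix $M$ so that $r_M(t)=t^b$. Constants then depend only on $N,m,\alpha$. Put
$$Q(r,t)=\int_{|x|>r}U,\qquad W=\ell*U^m=\int_r^\infty\frac{Q(s,t)}{\omega s^{N-1}}\,ds,$$
$$F=DQ=kM-\int_{B_r}DU=-\omega r^{N-1}\partial_rU^m.$$
We have $F=k(t)F_0(rt^{-b})$, where $F_0\ge0$ is continuous, $F_0(0)=M$, and $F_0=0$ on $[1,\infty)$.

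In particular $U^m(1)\le C(1+|G|)$, so the radially monotone function $U(1)$ is in $BV$. Translation by $x_0$ therefore changes $U(t)$ by at most $C|x_0|t^{-b}$ in $L^1$. At the cost of doubling $R$, we may thus assume that $\mu$ is *centred*: $\int x\,d\mu=0$.

Let $P=G\mu-MG$. Then $\bar P(r)=0$ for $r>R$, and
$$|P|+|x||\nabla P|\le CR|x|^{1-N}\quad(|x|\ge2R),\qquad \|P\|_{L^1(B_1)}\le CR.\tag{6.1}$$
If $N=1$, centring gives $P=0$ for $|x|\ge R$.

**Proposition 5.** There is $C_0>1$ such that, for all $t>0$,
$$\bar w(r,t)\ge W(r,t)\quad(r>R),\qquad \bar w(r,t)\le W(r-C_0R,t)\quad(r>C_0R).$$

*Proof.* By the stability proved in Section 3, we may assume that $\mu$ is regular.

**Lower bound.** Choose radial regular data $\mu'\ge0$ of mass $M$ with $\mu'(B_r)\ge\mu(B_r)$ for all $r$. Since $\mu$ is bounded, every sufficiently concentrated rescaling of a fixed bump will do. Set
$$S(r)=\int_r^\infty\frac{\mu'(B_s)-\mu(B_s)}{\omega s^{N-1}}\,ds\ge0,\qquad Y=w_n'-\bar w_n-S,$$
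where primes refer to the datum $\mu'$. By (3.1) and Jensen's inequality,
$$\Delta Y=u_n'-\bar u_n,\qquad D_nY\le(u_n')^m-(\bar u_n)^m .$$
At a positive maximum of $Y$ on $\mathbb R^N\times[0,T]$, we would have $\Delta Y\le0$ and, by (2.3), $D_nY>0$. These are incompatible, so $Y\le0$. Since $S=0$ for $r\ge R$, the bound follows on letting $n\to\infty$ and then $\mu'\to M\delta$.

**The barrier.** By (3.5), we may assume that $R=\varepsilon$, a small constant to be chosen. We push the mass of $U$ outwards by one unit, a radial analogue of the shifting comparison of [V]. Set
$$W_1=\int_r^\infty\frac{Q((s-1)_+,t)}{\omega s^{N-1}}\,ds,\qquad Z_1=DW_1=\int_r^\infty\frac{F((s-1)_+,t)}{\omega s^{N-1}}\,ds.$$
Then $\Delta W_1=U_1-M\delta$, where
$$U_1=(1-1/r)^{N-1}U(r-1,t)\mathbf 1_{r\ge1}.$$
We define $U_1$ at $r=1$ by its right limit, which makes it upper semicontinuous. For $r>1$, the formula for $F$ gives $Z_1\ge(1-1/r)^{N-1}U^m(r-1,t)$. Hence
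$$U_1\le(1-\gamma/r)Z_1^{1/m}\quad(r\ge\tfrac14),\qquad\gamma=\tfrac14\min\{1,(N-1)(1-1/m)\}.\tag{6.2}$$
The gain $\gamma/r$ will absorb the nonradial part of the datum.

Choose $a\in(0,1)$ with $F_0\ge M/2$ on $[0,a]$. Put
$$L(t)=\tfrac14\max(1,at^b),\qquad\chi=\chi_0(r/L(t)),\qquad\tilde w=W_1+\chi P,$$
$$Z=D\tilde w=Z_1+P\,D\chi,\qquad\tilde u=\mu+\Delta\tilde w=U_1+2\nabla\chi\cdot\nabla P+P\Delta\chi.$$
The singularities at the origin cancel. So $\tilde w$ and $Z$ are continuous for $t>0$, and they are supported in $r\le1+t^b$. We claim that
$$Z\ge(\tilde u_+)^m.\tag{6.3}$$

For $r\le2L$, integration over $(r,2r)$ gives $Z_1\ge ck(t)r^{2-N}$. By (2.2), $|D\chi|\le Ck$, and $D\chi=0$ for $r\ge2L$. Thus (6.1) gives
$$|P\,D\chi|\le C\varepsilon Z_1/r\qquad(r\ge\tfrac14).$$
On $L\le r\le2L$ we have $Z_1\ge cL^{-\alpha/b+2-N}=cL^{-Nm}$. There,
$$|\tilde u-U_1|\le C\varepsilon L^{-N-1}\le C\varepsilon Z_1^{1/m}/r,$$
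and elsewhere $\tilde u=U_1$.

If $N\ge2$, then $\gamma>0$, and (6.2) yields (6.3) on $r\ge\frac14$ once $\varepsilon$ is small. If $N=1$, both error terms vanish on $r\ge\frac14$. In $B_{1/4}$ we have $\tilde u=0$ and $-\Delta Z=k\mu\ge0$, so $Z\ge0$ by the minimum principle. This proves (6.3). In particular $\tilde w=\ell*Z\ge0$.

**Comparison.** Suppose that $w\le\tilde w$ fails on $\mathbb R^N\times(0,T]$. Then $\sup(w_n-\tilde w)\ge\eta>0$ for large $n$. Since $w_n\le C_\mu(t^\alpha+1/n)$, the supremum is attained at a point $(x_n,t_n)$ with $t_n\ge t_*>0$.

At that point $u_n\le\tilde u$; otherwise $w_n-\tilde w$ would be strictly subharmonic nearby. So (2.3) and (6.3) give
$$\eta k_n(T)\le u_n^m-h_n*Z\le Z-h_n*Z\qquad\text{at }(x_n,t_n).$$
The left side tends to $\eta k(T)>0$. The right side has nonpositive upper limit, because $Z\ge0$ and $Z$ is uniformly continuous for $t\in[t_*/2,T]$. This is a contradiction.

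Hence $\bar w\le W_1\le W(r-1,t)$ for $r>1$. Take $C_0=1/\varepsilon$. ∎

The upper bound in Proposition 5 gives $u(t)=0$ outside $B_{t^b+C_0R}$. The lower bound and (3.4) show that $u(t)$ does not vanish a.e. outside $B_r$, for any $R<r<t^b$. By (3.7), $u(t)>0$ a.e. in $B_{t^b-2R}$. This proves (1.6).

The function $w$ inherits (3.7), and $|\partial_rW|\le Cr^{1-N}$. So Proposition 5 also gives
$$|w-W|\le CR|x|^{1-N}\qquad(|x|\ge CR,\ t>0).\tag{6.4}$$

## 7. Proof of Theorem 4: the rate

Put
$$f=u-U,\qquad g=u^m-U^m,\qquad d(t)=\|f(t)\|_1,\qquad\mathcal N=\int_0^1d(t)\,dt .$$
By scaling and stability, it suffices to prove $d(1)\le C\varepsilon$ for regular centred data $\mu\geq0$ of mass $M$ supported in $\overline{B_\varepsilon}$. Since $d\le2M$, we may assume that $\varepsilon$ is small.

Let $I(\varepsilon)\le2M$ be the supremum of $\mathcal N$ over these data. We first show that $I(\varepsilon)\le C\varepsilon$. Below, $\delta>0$ is a small parameter, $\varepsilon$ is small depending on $\delta$, and $t\le1$. By (1.6), $f$ and $g$ are supported in $B_2$.

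**Step 1: away from the origin.** Let $Y=w-W=\ell*g$. On $\{|x|>\delta/4\}$ we have:

- $u,U\le C_\delta$, by (3.7) and the mass bound;
- $|Y|\le C_\delta\varepsilon$, by (6.4);
- $\Delta Y=f$ and $\Delta g=Df$.

Suppose $z$ is supported in $\overline{B_2}$ and $|z|\le S$ on $\{|x|>\delta/4\}$. Mollifying and integrating by parts gives
$$\int_{|x|>\delta/2}|\nabla z|^2\le C_\delta\Big(S^2+S\int_{|x|>\delta/4}|\Delta z|\Big).$$
For $z=g$, this and (3.3) show that $\nabla g\in L^2(\{|x|>\delta/2\}\times(0,1))$. For $z=Y$, it gives
$$\int_0^1\!\!\int_{|x|>\delta/2}|\nabla Y|^2\le C_\delta(\varepsilon^2+\varepsilon\mathcal N).$$

Let $\psi=1-\chi_0(2|x|/\delta)$. The kernel $\ell$ is of positive type, because $\operatorname{Re}\lambda^{-\alpha}\ge0$ for $\operatorname{Re}\lambda>0$. Therefore
$$0\le\int_0^1\!\!\int\psi^2\nabla g\cdot\nabla Y=-\int_0^1\!\!\int\psi^2fg-2\int_0^1\!\!\int\psi g\,\nabla\psi\cdot\nabla Y .$$
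On the support of $\psi$ we have $g^2\le C_\delta fg$. By Cauchy–Schwarz, $\iint\psi^2g^2\le C_\delta(\varepsilon^2+\varepsilon\mathcal N)$.

Moreover, (2.4) and (2.6) give $\int_{|x|>2\delta}|f|\le C_\delta\,\ell*\int_{|x|>\delta}|g|$. Thus
$$\int_0^1\Big(\int_{|x|>\delta}|g|+\int_{|x|>2\delta}|f|\Big)dt\le C_\delta(\varepsilon^2+\varepsilon\mathcal N)^{1/2}.\tag{7.1}$$

**Step 2: a corrector at the origin.** Let $r_0=64^{-b}/8$ and $\mathcal C=B_{2r_0}\times[\frac1{64},1]$. There is $c_0>0$ such that
$$u^m\ge2c_0,\qquad U^m\ge2c_0\qquad\text{on }\mathcal C.\tag{7.2}$$
Indeed, $U$ is bounded below on $B_{4r_0}\times[\frac1{64},1]$. By Theorem 1, $\sup_{[1/64,1]}d\to0$ as $\varepsilon\to0$, uniformly in the datum. So the essential supremum of $u(t)$ over $\{3r_0<|x|<4r_0\}$ is bounded below, and (3.7) gives (7.2).

We also have $|\partial_tU^m|\le CU^m$ on $\mathcal C$. This follows from
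$$t\partial_tU^m=-NbmU^m+\frac{bF}{\omega r^{N-2}}$$
and the bound $r^{2-N}\le CU^m$ on $\mathcal C$.

Let $\theta(t)$ be smooth, equal to $0$ for $t\le\frac1{64}$ and to $1$ for $t\ge\frac1{32}$. With $\Psi(z)=\max(z,c_0)^{1/m}$, define
$$g_0=\theta(t)k(t)\chi_0(|x|/r_0)P,\qquad f_0=\Psi(U^m+g_0)-\Psi(U^m).$$
By (7.2), the functions $\tilde f=f-f_0$ and $\tilde g=g-g_0$ have the same sign.

For $z\ge2c_0$ we have $z|\Psi'(z+h)-\Psi'(z)|\le C|h|$, as one sees by treating $|h|\le z/2$ and $|h|>z/2$ separately. It follows that
$$|g_0|+|f_0|+|\partial_tf_0|\le C|P|\mathbf 1_{B_1}.$$
By (6.1), $\|g_0\|_1+\|f_0\|_1+\|Df_0\|_1\le C\varepsilon$.

We have $Df-\Delta g=-k\Delta P$. For $t>\frac1{32}$, the term $\Delta g_0$ cancels this source up to cutoff terms of size $O(\varepsilon)$. Hence $\|D\tilde f-\Delta\tilde g\|_1\le C\varepsilon$. By (2.4) and (2.6), for $0\le\psi\in C_c^\infty$,
$$D\!\int\psi|\tilde f|\le\int|\tilde g|\Delta\psi+C\varepsilon\|\psi\|_\infty\qquad\text{on }(\tfrac1{32},1).\tag{7.3}$$
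The constants in this step do not depend on $\delta$.

**Step 3: iteration.** Fix $0\le\psi_0\in C_c^\infty$ with $\Delta\psi_0\le-1$ on $B_2$. Take $\delta\le r_0$ and $\psi=\delta^2\psi_0(x/\delta)$ in (7.3). Then $\nu=\int\psi|\tilde f|$ satisfies $0\le\nu\le C\delta^2(d+\varepsilon)$ and
$$(k*\nu)'+\int_{B_{2\delta}}|\tilde g|\le C\int_{|x|>2\delta}|\tilde g|+C\varepsilon .$$
Integrate over $(s,1)$, discard $(k*\nu)(1)\ge0$, and average over $s\in(\frac1{32},\frac1{16})$. By (7.2), $|f|\le C|g|$ on $\mathcal C$. Combining this with (7.1), we obtain
$$\int_{1/16}^1d(t)\,dt\le C\delta^2\mathcal N+C_\delta(\varepsilon^2+\varepsilon\mathcal N)^{1/2}.$$

Fix $\delta$ with $C\delta^2\le\frac14$. By Young's inequality, the right side is at most $\frac12\mathcal N+C\varepsilon$. By (3.5) and $b<\frac12$,
$$\int_0^{1/16}d(t)\,dt\le\tfrac1{16}I(4\varepsilon).$$
Consequently, for all $\varepsilon$ below some fixed $\varepsilon_1>0$,
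$$\frac{I(\varepsilon)}\varepsilon\le\frac12\,\frac{I(4\varepsilon)}{4\varepsilon}+C .$$
Since $I\le2M$, iteration gives $I(\varepsilon)\le C\varepsilon$.

**Step 4: from averages to fixed times.** Take $\psi=1$ on $B_2$ in (7.3), and put $\nu=\|\tilde f\|_1$. The function $V=k*\nu\ge0$ satisfies $\int_0^1V\le C\varepsilon$, and $V'\le C\varepsilon$ on $(\frac1{32},1)$.

Let $\eta(t)=1-\chi_0(4t)$. Since $\nu=(\ell*V)'$, on $(\frac34,1)$ we have
$$\nu(t)=\ell*(\eta V'+\eta'V)(t)+\int_0^{1/2}\ell'(t-s)(1-\eta(s))V(s)\,ds\le C\varepsilon .$$
Here we used that $\ell'<0$ and that $\eta'$ is supported in $[\frac14,\frac12]$. By continuity, $d(1)\le C\varepsilon$. This proves (1.5).

**Optimality.** Since $w$ has compact support, (3.2) shows that the first moment is conserved. Hence
$$\Big|\int x\,d\mu\Big|=\Big|\int x\,(u-U)\,dx\Big|\le(r_M(t)+CR)\,\|u(t)-U(t)\|_1 .$$
This completes the proof of Theorem 4. ∎
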